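\documentclass[final,3p]{elsarticle}
\usepackage{amsmath,amssymb}

\begin{document}

\begin{frontmatter}

\title{A holographic state-counting approach to flatness, horizon and cosmic coincidence in quantum cosmology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Wheeler--DeWitt (WDW) equation of a closed FLRW universe containing the full electromagnetic field, dust and a cosmological constant. Holographic regularization of the zero-point energy has been proposed as a substitute for inflation in this setting. We show that it implies an observationally excluded curvature, and we apply holography to the number of states instead. In every space of at least $e^{S_{dS}}$ equally weighted states, where $S_{dS}$ is the de Sitter entropy, the curvature parameter stays below $3.2\times10^{-21}$ at all times, except with probability less than $\exp(-10^{120})$. The underlying $S_{dS}^{-1/6}$ law is asymptotically sharp. In the space with the lowest energy cutoff, causally disconnected regions contain blackbody radiation at a common temperature. For any amount of dust, Planckian densities have probability below $2.4\times10^{-21}$, and the matter and vacuum densities agree within a factor of ten with probability above $0.35$.
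\end{abstract}

\begin{keyword}
Quantum cosmology \sep Holography \sep Flatness \sep Horizon problem \sep Cosmic coincidence \sep Typicality
\end{keyword}

\end{frontmatter}

\section{Introduction}

The observed universe is uniform on large scales, and its curvature parameter is $0.0007\pm0.0019$ \cite{Planck}. Its matter density is close to that of the cosmological constant (CC), although the two evolve very differently. The hot big bang model takes these facts as input, which gives the horizon, flatness and coincidence problems. Inflation \cite{Guth} addresses the first two with a new field, and leaves open the third and the initial singularity.

Holography offers another approach, because a positive CC supplies a very large number, the de Sitter entropy $S_{dS}\simeq2.88\times10^{122}$ \cite{Egan}. This number has been used in two ways. Cohen, Kaplan and Nelson \cite{CKN} limit the energy of a field theory by the mass of a black hole of the same size, which leaves an entropy of order $S_{dS}^{3/4}$. Banks and Fischler instead regard $e^{S_{dS}}$ as the number of quantum states \cite{Banks,Bousso}.

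Jalalzadeh, Mohammadi and Demir \cite{JMD}, building on Ref.~\cite{J22}, used the first idea to regularize the electromagnetic zero-point energy in the Wheeler--DeWitt (WDW) equation. They argued that this removes all four problems without inflation. Their analysis omits dust, treats the photon vacuum only, and drops the CC term in obtaining the normalized wavefunction. A sequel \cite{JMT} noted that the regularized energy lies below the potential barrier, so that the universe is already CC dominated when it has tunneled through. Recent work on the Casimir energy also concerns this tunneling regime \cite{J26}.

Two other approaches are close to ours. Boyle and Turok \cite{BT} computed a semiclassical gravitational entropy and found that it favors flat and homogeneous universes. That entropy keeps growing with the radiation content, so it ranks geometries without giving normalized probabilities or a value for the curvature. Shimon \cite{Shimon} postulated that our epoch is typical in conformal time, and obtained a beta-prime law for the ratio of the dark energy and matter densities.

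Here we derive explicit probability bounds for all four problems within one model. We add dust to the model of Ref.~\cite{JMD} and show that the regularization used there conflicts with the measured curvature (Sec.~2). We then treat the WDW equation with the CC term and all photon states, impose the holographic count of states, and bound the probability of the singular regime (Sec.~3). The horizon, flatness and coincidence bounds follow (Sec.~4). In particular, the flatness estimate $S_{dS}^{-1/2}$ of Ref.~\cite{JMD} at the Planck epoch improves to $S_{dS}^{-2/3}$, and is joined by a sharp bound valid at all times. We close with the limits of the model and possible extensions (Sec.~5). The homogeneous metric and the probabilistic reading of the wavefunction are assumptions shared with Ref.~\cite{JMD}. The count of equally weighted states replaces the holographic assumption made there.

\section{Radiation and dust in classical FLRW cosmology}

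We take the metric $ds^2=-dt^2+a^2(t)\,d\Omega_3^2$, set $\hbar=c=1$ and $G=L_P^2=M_P^{-2}$, and write
\begin{equation}
L_\Lambda=\sqrt{3/\Lambda},\qquad S\equiv S_{dS}=\pi L_\Lambda^2/G .
\end{equation}
In the radiation gauge, the Maxwell field is a set of independent oscillators, one for each transverse vector harmonic $Y_\alpha$ on the unit 3-sphere \cite{JMD,J22}. Their conformal frequencies are the integers $n\geq2$, with degeneracy $2(n^2-1)$. The radiation energy is $K/a$, where $K$ is conserved. With homogeneous dust of total mass $M\geq0$, the Hamiltonian constraint is
\begin{equation}\label{constraint}
\frac{G}{3\pi}\Pi_a^2+\frac{3\pi}{4G}\Big(a^2-\frac{a^4}{L_\Lambda^2}\Big)=K+Ma,
\qquad \Pi_a=-\frac{3\pi}{2G}a\dot a .
\end{equation}
In terms of
\begin{equation}\label{scaling}
\kappa=\sqrt{\frac{3S}{4K}},\qquad x=\frac{\sqrt\kappa\,a}{L_\Lambda},\qquad m=\frac{ML_\Lambda}{\sqrt\kappa\,K},
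\end{equation}
it becomes the Friedmann equation
\begin{equation}\label{friedmann}
H^2=\frac{f(x)}{L_\Lambda^2x^4},\qquad f(x)=1+mx-\kappa x^2+x^4 .
\end{equation}
The density parameters are
\begin{equation}\label{omegas}
\Omega^{\rm(rad)}=\frac1f,\qquad \Omega^{\rm(dust)}=\frac{mx}{f},\qquad
\Omega^{\rm(cur)}=-\frac{\kappa x^2}{f},\qquad \Omega^{(\Lambda)}=\frac{x^4}{f}.
\end{equation}
Hence, at every time and for every amount of dust,
\begin{equation}\label{identity}
\Omega^{\rm(cur)}=-\kappa\sqrt{\Omega^{\rm(rad)}\Omega^{(\Lambda)}} .
\end{equation}
If $\kappa<2$, then $f\geq(2-\kappa)x^2$. The universe expands forever, and
\begin{equation}\label{alltime}
\sup_x|\Omega^{\rm(cur)}|\leq\frac{\kappa}{2-\kappa},
\end{equation}
with equality for $m=0$. The conformal time since the bang is
\begin{equation}\label{tau}
\eta=\sqrt\kappa\,\tau(x),\qquad \tau(X)=\int_0^X\frac{dx}{\sqrt f},
\end{equation}
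and $\tau(\infty)$ is finite.

These relations test the proposal that the cosmic radiation is holographically regularized zero-point energy. Ref.~\cite{JMD} obtains $K=S/4\pi$ from the cutoff and uses $K=S/3\pi^2$ in the WDW equation. The two values give $\kappa=\sqrt{3\pi}$ and $\kappa=3\pi/2$, both larger than $2$. Without dust, $f$ then vanishes at some $x<1$, and the branch that starts at the bang recollapses before the CC dominates. This is the barrier found in Ref.~\cite{JMT}.

Dust can remove the turning point, but it cannot change Eq.~(\ref{identity}). For the values $\Omega_0^{\rm(rad)}=8.7\times10^{-5}$ and $\Omega_0^{(\Lambda)}=0.685$ adopted in Ref.~\cite{JMD}, we find
\begin{equation}\label{excluded}
\Omega_0^{\rm(cur)}=-0.024\quad\text{and}\quad-0.036,
\end{equation}
respectively. Both are more than ten standard deviations from the combined microwave background and baryon acoustic oscillation value quoted in Sec.~1. Thus a relation $K\propto S$ fixes the curvature, whereas $\Omega^{\rm(rad)}/\Omega^{(\Lambda)}=x^{-4}$ still depends on the epoch. What is needed is a reason for $K\gg S$, together with a probability distribution for $x$.

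\section{Quantum cosmology with a holographic number of states}

With the ordering $\Pi_a^2\to a^q\Pi_aa^{-q}\Pi_a$, where $q$ is any real number, Eq.~(\ref{constraint}) gives the WDW equation
\begin{equation}\label{wdw}
\Big\{-\partial_a^2+\frac qa\partial_a+\Big(\frac{3\pi}{2G}\Big)^2\Big(a^2-\frac{a^4}{L_\Lambda^2}\Big)-\frac{3\pi}{G}\big(Ma+K_0+\mathcal K\big)\Big\}\Psi=0 .
\end{equation}
Here $\mathcal K=\sum_\alpha n_\alpha c_\alpha^\dagger c_\alpha$ acts on the photon Fock space, and $K_0$ is the regularized zero-point sum. We assume only that $K_0$ is finite and positive, so it may be the Casimir value or the value of Ref.~\cite{JMD}. Probabilities are computed with the weight $a^{-q}da$, for which the differential operator is symmetric. The density parameters (\ref{omegas}) are functions of the commuting observables $a$ and $K=K_0+\mathcal K$.

For a photon number eigenstate $|i\rangle$, put $\Psi=a^{q/2}u(x)|i\rangle$. The weight becomes $u^2dx$, up to a constant, and
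\begin{equation}\label{radial}
u''+\Big[\lambda^2f-\frac{\nu^2-1/4}{x^2}\Big]u=0,\qquad
\lambda=\frac{3S}{2\kappa^{3/2}},\qquad \nu=\frac{|q+1|}{2},
\end{equation}
where a prime denotes $d/dx$. We select the regular real solution, $u\propto x^{\nu+1/2}$ near the origin. For $q>-1$ this is the behavior $\Psi\propto a^{q+1}$ chosen in Ref.~\cite{JMD}. No condition is imposed at infinity.

At the WKB level, $|\Psi|^2$ is known to measure the time spent near a configuration \cite{HP}. We need a version with an error bound. We claim that, for $\kappa\leq1$ and all $m\geq0$ and $X>0$,
\begin{equation}\label{born}
\Big|\Pr(x\leq X)-\frac{\tau(X)}{\tau(\infty)}\Big|\leq\frac{C_q}{\sqrt\lambda},
\end{equation}
where $C_q$ depends on $q$ alone.

To prove this, let $C$ denote constants that depend only on $q$, and define $\phi=1+mx+x^4$ and $s=\lambda x\sqrt\phi$. Since $2x^2\leq1+x^4$,
\begin{equation}\label{phi}
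(1-\kappa/2)\phi\leq f\leq\phi,\qquad |xf'|\leq5\phi,\qquad |x^2f''|\leq13\phi .
\end{equation}
The Liouville transformation \cite{Olver}, $W=f^{1/4}u$ and $d\zeta=\lambda\sqrt f\,dx$, turns Eq.~(\ref{radial}) into
\begin{equation}\label{liouville}
W_{\zeta\zeta}+(1-U)W=0,\qquad
U=\frac{1}{\lambda^2x^2f}\Big[\nu^2-\frac14+\frac{x^2f''}{4f}-\frac5{16}\Big(\frac{xf'}{f}\Big)^2\Big].
\end{equation}
By (\ref{phi}), $|U|\leq C/s^2$ and $d\zeta\leq ds$. The quantity $J=W^2+W_\zeta^2$ satisfies $|J_\zeta|=|2UWW_\zeta|\leq|U|J$. It therefore has a finite nonzero limit at infinity, and $|\ln J-\ln J(\infty)|\leq C/s$. We scale $u$ so that $J(\infty)=2$. Then $|J-2|\leq C/s$ for $x\geq x_1$, where $x_1$ is defined by $s(x_1)=1$.

Equation (\ref{liouville}) also gives $(WW_\zeta)_\zeta=J-2W^2+UW^2$, that is,
\begin{equation}\label{exact}
u^2-\frac1{\sqrt f}=\frac{J-2+UW^2}{2\sqrt f}-\frac{(WW_\zeta)'}{2\lambda f}.
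\end{equation}
For $x\geq x_1$, the first term on the right is bounded by $C/(s\sqrt\phi)$. We integrate the second by parts, using $|WW_\zeta|\leq C$ and $|(1/\lambda f)'|\leq20/(s\sqrt\phi)$. Its boundary terms obey the same integral bound, because $1/f$ vanishes at infinity.

For $x\leq x_1$, write $u\propto x^{\nu+1/2}w$ with $w(0)=1$, so that $(x^{2\nu+1}w')'=-\lambda^2x^{2\nu+1}fw$. Two integrations give $w=1-\mathcal Tw$. In the supremum norm on $[0,x_1]$, the integral operator $\mathcal T$ has norm at most $\lambda^2x_1^2\phi(x_1)/(4\nu+4)\leq1/4$. Hence $2/3\leq w\leq4/3$ and $u(x)^2\leq4u(x_1)^2\leq C/\sqrt{\phi(x)}$.

Combining the two regions and using $\min(1,1/s)\leq s^{-1/2}$, we obtain
\begin{equation}\label{error}
\Big|\int_0^Xu^2dx-\tau(X)\Big|\leq C\int_0^\infty\frac{\min(1,1/s)}{\sqrt\phi}\,dx
\leq\frac{C}{\sqrt\lambda}\int_0^\infty\frac{dx}{x^{1/2}\phi^{3/4}}
\leq\frac{C}{\sqrt{\lambda(2+m)}} .
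\end{equation}
The last step uses $\phi\geq1+x^4$ for $m\leq1$ and $\phi\geq1+mx$ for $m\geq1$. Since $\tau(\infty)\geq\tau(1)\geq(2+m)^{-1/2}$, Eq.~(\ref{born}) follows. For $|q|\leq3$, for example, these steps give $|U|\leq83/s^2$ and the crude value $C_q<10^4e^{83}<10^{41}$. Numerical error terms below refer to this range of orderings.

For any $\kappa$, the estimate on $J$ still applies at large $x$ and gives $u^2=\mathcal O(x^{-2})$. The regular solution is thus always normalizable, in agreement with Refs.~\cite{Huang,J26}. Once the $a^4$ term is kept, normalizability does not quantize $\Lambda$. Each photon eigenstate defines one normalized solution, and these solutions are orthogonal. We may therefore identify the solution space with the Fock space.

We now impose holography. We retain a finite-dimensional subspace $\mathcal V$ of the solutions and weight its states equally:
\begin{equation}\label{postulate}
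\ln\dim\mathcal V\geq\Sigma,\qquad \varrho=\frac{P_{\mathcal V}}{\dim\mathcal V},
\end{equation}
where $P_{\mathcal V}$ is the projector. The holographic value is $\Sigma=S$, and we use it for numerical values unless stated otherwise. The state $\varrho$ is the average over the unit vectors of $\mathcal V$. By Markov's inequality, an event of probability $p$ in $\varrho$ has probability at most $\sqrt p$ in all but a fraction $\sqrt p$ of the pure states.

The choice of $\mathcal V$ is unknown, but a lower bound on $K$ does not require it. The partition function $Z(\beta)={\rm Tr}\,e^{-\beta\mathcal K}$ obeys
\begin{equation}\label{Z}
\ln Z=\sum_{l\geq1}\frac1l\sum_{n\geq2}2(n^2-1)e^{-l\beta n}\leq\sum_{l\geq1}\frac{4}{l^4\beta^3}=\frac{b}{\beta^3},\qquad b=\frac{2\pi^4}{45}.
\end{equation}
Here we used $\sum_n n^2e^{-2n\chi}=\cosh\chi/(4\sinh^3\chi)$ and $\sinh^3\chi\geq\chi^3\cosh\chi$. The latter holds term by term in the Taylor series, since $3^{2k+1}-3\geq4(2k+1)(2k)(2k-1)$ for $k\geq1$.

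Let $D(E)$ be the number of Fock states with $\mathcal K\leq E$. Then $D(E)\leq\exp(\beta E+b/\beta^3)$ for every $\beta>0$, and $\Pr(\mathcal K\leq E)\leq D(E)/\dim\mathcal V$. Define
\begin{equation}\label{star}
\beta_*=\Big(\frac{4b}{\Sigma}\Big)^{1/3},\qquad K_*=\frac{3\Sigma}{4\beta_*},\qquad
\kappa_*=\sqrt{\frac{3S}{4K_*}}=(4b)^{1/6}\frac{S^{1/2}}{\Sigma^{2/3}} .
\end{equation}
Taking $\beta=\beta_*$ and $E=(1-\delta)K_*$, with $0<\delta<1$, we find for every $\mathcal V$
\begin{equation}\label{tail}
\Pr\Big(\kappa\geq\frac{\kappa_*}{\sqrt{1-\delta}}\Big)\leq\Pr\big(\mathcal K\leq(1-\delta)K_*\big)\leq e^{-3\delta\Sigma/4}.
\end{equation}
No approximation has been made. For $\Sigma=S$, one has $K_*=5.5\times10^{162}$, of order $S^{4/3}$. The choice $\delta=0.01$ shows that
\begin{equation}\label{typical}
\kappa<6.3\times10^{-21},\qquad \lambda>8\times10^{152},
\end{equation}
except with probability less than $\exp(-10^{120})$. The error in Eq.~(\ref{born}) is then below $10^{-35}$.

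One choice of $\mathcal V$ deserves a name. The \emph{minimal regularization} keeps all states with $\mathcal K\leq E$, where $E$ is the least integer with $D(E)\geq e^\Sigma$. No admissible space has a lower energy cutoff. Let $\varrho_\beta=e^{-\beta\mathcal K}/Z$ be the Gibbs state in which $\mathcal K$ has mean $E$. Comparing eigenvalues gives the operator inequality
\begin{equation}\label{domination}
\varrho\leq e^\Gamma\varrho_\beta,\qquad \Gamma=\beta E+\ln Z-\ln D(E)\geq0 .
\end{equation}

We next show that $\Gamma$ is only logarithmically large. Put $\sigma_j=(-\partial_\beta)^j\ln Z$ and $h_j(t)=t^j\sum_l l^{j-1}e^{-lt}$. The function $t^2h_j$ is integrable and of bounded variation, so comparison of the sum with an integral gives
\begin{equation}\label{cumulants}
\sigma_j=\beta^{-j}\sum_n2(n^2-1)h_j(\beta n)=\frac{(j+2)!\,b}{2\beta^{j+3}}\,[1+\mathcal O(\beta)].
\end{equation}
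By the series in (\ref{Z}), $\mathcal K$ is a compound Poisson variable in the state $\varrho_\beta$, with positive jumps $ln$ and cumulants $\sigma_j$. The Berry--Esseen theorem for such variables \cite{KS} states that the standardized distribution function differs from the normal one by at most $\epsilon/2$, where $\epsilon=\sigma_3/\sigma_2^{3/2}$.

For $6\epsilon\leq1$, the normal probability of $(-6\epsilon,0]$ exceeds $2\epsilon$. The window $E-6\sigma_3/\sigma_2<\mathcal K\leq E$ therefore has Gibbs probability at least $\epsilon$. Each state in it has weight at most $Z^{-1}\exp(-\beta E+6\beta\sigma_3/\sigma_2)$, and there are at most $D(E)$ such states. Consequently,
\begin{equation}
\Gamma\leq6\beta\sigma_3/\sigma_2-\ln\epsilon .
\end{equation}
This argument holds for every large $E$. With (\ref{cumulants}) it yields $\ln D(E)=4b^{1/4}(E/3)^{3/4}[1+\mathcal O(E^{-1/4})]$. In the minimal regularization, then, $E=K_*$, $\beta=\beta_*$, $\beta\sigma_3/\sigma_2=5$ and $\epsilon=5/\sqrt{3\Sigma}$, all up to relative corrections $\mathcal O(\Sigma^{-1/3})$. We conclude that
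\begin{equation}\label{Gamma}
\Gamma\leq30+\ln\frac{\sqrt{3\Sigma}}{5}+\mathcal O(\Sigma^{-1/3}),
\end{equation}
which is below $171$ for $\Sigma=S$.

Let us return to a general $\mathcal V$ and express Eq.~(\ref{born}) in terms of densities. Define
\begin{equation}
r=\frac{\rho_\Lambda}{\rho_{\rm rad}+\rho_{\rm dust}}=\frac{x^4}{1+mx},\qquad
\theta=\ln r,\qquad y=\frac{r}{1+r},\qquad v=\frac{mx}{1+mx}.
\end{equation}
By (\ref{phi}) and (\ref{typical}), replacing $f$ with $\phi$ changes the probabilities by a relative amount below $10^{-20}$, and $y=\Omega^{(\Lambda)}$ to the same accuracy. We leave this error and those of (\ref{born}) and (\ref{tail}) implicit from now on.

Using $d\theta/d\ln x=4-v$ and $dv/d\ln x=v(1-v)$, we find
\begin{equation}\label{slope}
\frac{dx}{\sqrt\phi}=\sqrt y\,g\,d\theta,\qquad g=\frac{1}{x(4-v)},\qquad
-\frac{d\ln g}{d\theta}=\frac14+\frac34\Big(\frac{v}{4-v}\Big)^2 .
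\end{equation}
For every $m$, therefore, $\ln g$ is concave in $\theta$ and its slope lies between $-1/3$ and $-1/4$. If $g$ is replaced by $e^{-\gamma\theta}$, the measure becomes $y^{-1/2-\gamma}(1-y)^{\gamma-1}dy$, a beta distribution with parameters $(\frac12-\gamma,\gamma)$. The ratio of the true density to this one is nonincreasing for $\gamma=1/4$ and nondecreasing for $\gamma=1/3$. Two normalized densities with a monotone ratio cross only once, so their distribution functions are ordered:
\begin{equation}\label{sandwich}
I_Y\big(\tfrac14,\tfrac14\big)\leq\Pr(y\leq Y)\leq I_Y\big(\tfrac16,\tfrac13\big).
\end{equation}
Here $I_Y$ is the regularized incomplete beta function. The two bounds are reached at $m=0$ and as $m\to\infty$. Different photon eigenstates do not interfere in these probabilities, so the bounds carry over to superpositions and to $\varrho$.

We can now assess the singularity. The probability density vanishes as $a^{2\nu+1}$ at the origin, and for $q>-1$ the wavefunction satisfies DeWitt's condition \cite{DeWitt}. Neither this condition nor the positivity of $\langle a^2\rangle$, the two tests used in Ref.~\cite{JMD}, limits the weight of the Planckian regime. Equation (\ref{sandwich}) does. Since $\rho_\Lambda=3M_P^4/8S$, a Planckian density requires $y\leq3/8S$, and
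\begin{equation}\label{singularity}
\Pr\big(\rho_{\rm rad}+\rho_{\rm dust}\geq M_P^4\big)\leq I_{3/8S}\big(\tfrac16,\tfrac13\big)
\simeq\frac{6\,(3/8S)^{1/6}}{B(\frac16,\frac13)}<2.4\times10^{-21}.
\end{equation}
This is singularity avoidance in a probabilistic sense. It does not imply a bounce at sub-Planckian density.

\section{Classical universe emerging from a typical state}

Write $W=\sqrt J\cos\vartheta$ and $W_\zeta=-\sqrt J\sin\vartheta$. Equation (\ref{liouville}) gives $\vartheta_\zeta=1-U\cos^2\vartheta$, so for $s\geq1$
\begin{equation}
u=\sqrt2\,f^{-1/4}\big[\cos(\zeta+{\rm const})+\mathcal O(1/s)\big].
\end{equation}
Since $s\geq\lambda r^{1/4}$, we have $s>10^{122}$ at all sub-Planckian densities. On the expanding component, $\Pi_a=-d\zeta/da$ reproduces the Friedmann equation (\ref{friedmann}). There is no turning point, and a single classical branch runs through the radiation, dust and CC eras.

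We begin with the horizon problem. By Eqs.~(\ref{tau}) and (\ref{typical}), light travels an angle of less than $1.9\sqrt\kappa<2\times10^{-10}$ on the 3-sphere during the whole expansion. Almost all pairs of regions therefore never communicate. Moreover, $\mathcal V$ contains inhomogeneous radiation states, so the existence of a single wavefunction does not ensure a uniform temperature. We show that nonuniform radiation is extremely improbable in the minimal regularization. The argument is in the spirit of canonical typicality \cite{GLTZ,PSW}.

Consider an ideal photon counter that covers a cell $\mathcal R$ and a finite frequency band. It is described by the matrix
\begin{equation}
A_{\alpha\alpha'}=\int_{\mathcal R}Y_\alpha^*\cdot Y_{\alpha'}\,d\Omega_3,\qquad 0\leq A\leq1,
\end{equation}
with both modes in the band. The generating function of the count $\mathcal N$ is the expectation of the normally ordered exponential of $(z-1)\sum A_{\alpha\alpha'}c_\alpha^\dagger c_{\alpha'}$ \cite{KK}. Let $\bar N$ be the diagonal matrix of the occupation numbers $(e^{\beta n}-1)^{-1}$ in the band, and let $\bar n$ be the largest of them. In the Gibbs state, a Gaussian integral over coherent states gives
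\begin{equation}
\langle z^{\mathcal N}\rangle_\beta=\prod_i\frac{1}{1-(z-1)\mu_i},
\end{equation}
where $\mu_i\in[0,\bar n]$ are the eigenvalues of $\bar N^{1/2}A\bar N^{1/2}$. The sum of $|Y_\alpha|^2$ at fixed $n$ is constant on the sphere by $SO(4)$ invariance. Hence
\begin{equation}\label{planck}
\mu\equiv\sum_i\mu_i=\frac{{\rm vol}\,\mathcal R}{2\pi^2}\sum_{n\in{\rm band}}\frac{2(n^2-1)}{e^{\beta n}-1}.
\end{equation}
This is Planck's law at temperature $T=1/\beta a$, wherever the cell is placed.

Take $0<\xi\leq1$, $h=\xi/(2+2\bar n)$ and $z=1\pm h$. The inequality $-\ln(1-t)\leq t+t^2$, valid for $|t|\leq1/2$, gives $\ln\langle z^{\mathcal N}\rangle_\beta\leq\mu(\pm h+\bar nh^2)$. We apply Markov's inequality to $z^{\mathcal N}$, using $\ln(1+h)\geq h-h^2/2$ and $\ln(1-h)\geq-h-h^2$. Each of the events $\pm(\mathcal N-\mu)\geq\xi\mu$ then has Gibbs probability at most $\exp\{\mu[-\xi h+(1+\bar n)h^2]\}$. Counting probabilities are expectations of positive operators, so Eq.~(\ref{domination}) transfers the bound to $\varrho$:
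\begin{equation}\label{horizon}
\Pr\big(|\mathcal N-\mu|\geq\xi\mu\big)\leq2\exp\Big[\Gamma-\frac{\xi^2\mu}{4(1+\bar n)}\Big].
\end{equation}
Tracing out the scale factor does not affect this step, because $\varrho$ is diagonal in the photon number basis.

Since $\Gamma$ is small, all cells can be controlled at once. Divide the entire sphere into cells, and the spectrum above $\beta n=\ln2$ into bands, with $\mu\geq10^{14}$ for each pair used. Then $\bar n\leq1$. The matrices $A$ sum to at most the identity, so the counts can be measured jointly. The estimate used in (\ref{Z}) bounds the total mean photon number by $5\beta^{-3}<S$, so there are fewer than $S/10^{14}$ pairs. With $\xi=10^{-5}$,
\begin{equation}\label{allcells}
\Pr\big(\text{some count differs from (\ref{planck}) by one part in }10^5\big)
\leq\frac{2S}{10^{14}}\,e^{171-1250}<10^{-350}.
\end{equation}
Conditioning on a range of $a$ of probability $p$ increases this bound by at most a factor $1/p$. In the radiation era a particle horizon contains about $0.08(M_P/T)^3$ photons. The cells may thus be as small as the horizon at $T\simeq10^{14}$~GeV, and they all show the same spectrum.

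We turn to flatness, for which $\mathcal V$ is again arbitrary. Equations (\ref{alltime}) and (\ref{typical}) give
\begin{equation}\label{flat}
|\Omega^{\rm(cur)}|<3.2\times10^{-21}\quad\text{at all times},
\end{equation}
except with probability less than $\exp(-10^{120})$. This holds for every dust mass, factor ordering and positive zero-point energy. For $\Sigma=S\to\infty$ we may take $\delta=S^{-1/2}$ in (\ref{tail}), and the bound becomes
\begin{equation}\label{law}
\sup_x|\Omega^{\rm(cur)}|\leq\frac12\Big(\frac{8\pi^4}{45S}\Big)^{1/6}[1+o(1)].
\end{equation}
Neither the exponent nor the coefficient can be improved. The minimal regularization has $\mathcal K\leq K_*[1+o(1)]$, so it attains the bound when $m=0$ and $K_0\ll K_*$.

At particular epochs, Eq.~(\ref{identity}) gives
\begin{equation}
|\Omega^{\rm(cur)}|<2.3\times10^{-82}\quad\text{at the Planck density},\qquad
|\Omega_0^{\rm(cur)}|<5\times10^{-23}\quad\text{today}.
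\end{equation}
The first number scales as $S^{-2/3}$, compared with $S^{-1/2}$ in Ref.~\cite{JMD}. The second replaces the excluded values (\ref{excluded}).

Flatness does not require the precise choice $\Sigma=S$. By Eq.~(\ref{star}), $\kappa_*\simeq1.61\,(S^{3/4}/\Sigma)^{2/3}$. Counting therefore forces flatness for all $\mathcal V$ and $m$ exactly when $\Sigma\gg S^{3/4}$. Already $\Sigma=10^{96}$ gives $|\Omega^{\rm(cur)}|<1.4\times10^{-3}$ at all times. The radiation entropy of Ref.~\cite{JMD} is of order $S^{3/4}$ and sits at this threshold, which is why $\kappa$ is of order one there.

Finally, we consider the coincidence problem. For every $R>1$ and every amount of dust,
\begin{equation}\label{coincidence}
\Pr\Big(\frac1R\leq\frac{\rho_\Lambda}{\rho_{\rm rad}+\rho_{\rm dust}}\leq R\Big)
\geq I_{R/(1+R)}\big(\tfrac16,\tfrac13\big)-I_{1/(1+R)}\big(\tfrac16,\tfrac13\big).
\end{equation}
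To see this, replace $\ln g$ in (\ref{slope}) by the straight line through its values at $\theta=\pm\ln R$. The line has slope $-\gamma$, with $1/4\leq\gamma\leq1/3$. By concavity, the replacement lowers the weight inside the window and raises it outside, so it can only lower the probability. The resulting density of $|\theta|$ is proportional to
\begin{equation}
\frac{\cosh[(\gamma-\frac14)\theta]}{\sqrt{\cosh(\theta/2)}} .
\end{equation}
The ratio $\cosh(\theta/12)/\cosh[(\gamma-\frac14)\theta]$ is nondecreasing in $|\theta|$. By the single-crossing argument, the window is least probable at $\gamma=1/3$. This proves (\ref{coincidence}), and the limit $m\to\infty$ shows that it is sharp.

For $R=10$, the right-hand side is $0.8365-0.4825>0.35$. Equation (\ref{sandwich}) also locates our own epoch:
\begin{equation}\label{now}
0.26<\Pr\big(\Omega^{(\Lambda)}\geq0.685\big)<0.43 .
\end{equation}
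These numbers involve no anthropic weight, and they depend neither on the dust mass nor on the value of a small CC. The conformal-time measure postulated in Ref.~\cite{Shimon} has here been derived from the WDW norm, with the error (\ref{born}), and the resulting bounds cover every mixture of radiation and dust.

The conserved combination $m=\Omega^{\rm(dust)}/[(\Omega^{\rm(rad)})^{3/4}(\Omega^{(\Lambda)})^{1/4}]$ is about $384$ in our universe. Given this one input, the observed ratios $\Omega_0^{\rm(rad)}/\Omega_0^{(\Lambda)}=1.27\times10^{-4}$ and $\Omega_0^{\rm(dust)}/\Omega_0^{(\Lambda)}=0.46$ both describe the epoch in (\ref{now}), so both are typical.

\section{Conclusions}

Any alternative to inflation must explain why space is flat and why regions without causal contact look alike. Statistical explanations have been sought in holographic space-time \cite{BF} and in gravitational entropy \cite{BT}, and the link between flatness and a large total entropy goes back at least to Ref.~\cite{Guth}. The model of Ref.~\cite{JMD} is simple enough for such an explanation to be turned into normalized probabilities with controlled errors.

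We found that a holographic cutoff on the zero-point energy does not supply enough radiation for this purpose, while a holographic count of states does. For any space of $e^{S_{dS}}$ states, the count yields the sharp flatness law (\ref{law}), the singularity bound (\ref{singularity}) and the sharp coincidence bound (\ref{coincidence}). For the minimal regularization it also yields the uniform blackbody radiation of Eq.~(\ref{allcells}). Any detection of global spatial curvature would rule out the prescription with $\Sigma=S_{dS}$.

These results have definite limits. Assigning the holographic states to the photons of the whole 3-sphere is a postulate. The bounds on the epoch also depend on the inner product, whose interpretation in quantum cosmology is debated \cite{UW}. As in Ref.~\cite{JMD}, the metric is homogeneous by construction and only the homogeneous constraint is imposed. Our horizon bound thus concerns the radiation, and does not explain the low initial entropy of the gravitational field \cite{Penrose}. The model does not determine $m$, and its typical states are too smooth to seed the observed structure. The natural next step is to include metric perturbations and further particle species in the count.

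\end{document}
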